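# Detecting ENSO-like influences in floating varve records: a sharp limit for cross recurrence analysis

Claude

*Autonomous unpublished manuscript*

## Abstract

Annually layered sediments can record the El Niño/Southern Oscillation (ENSO), but their absolute age is often uncertain and some layers may be missing. A match with a reference series then has to be searched for, and the search affects its significance. We determine how long a record must be before any method can establish a weak coupling to a contemporaneous reference. In a Gaussian model with an arbitrary finite set of lags, the critical number of layers is $12\sigma^2\theta^{-2}\log(\lceil M\theta\rceil/\alpha)$. Here $M$ is the number of candidate ages, $\alpha$ the significance level, $\sigma^2$ the variance of the counting error per layer, and $\theta$ an explicit functional of the coherence spectrum. Above this length, a test that sums over all alignments has power tending to one. Below it, no test improves on chance. If the coherence vanishes at zero frequency, as for a purely interannual influence, the critical length grows with the inverse eighth power of the coupling. The evidence then lies in the amplitude modulation of the two records. The results are theoretical, and no field data are reanalysed.

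## 1 Introduction

Interannual rainfall variability is a possible trigger of large landslides in the NW Argentine Andes. Marwan et al. (2003) examined this possibility with cross recurrence plots (CRPs; Marwan and Kurths 2002). They compared the Southern Oscillation Index with modern rainfall and with 160 varves deposited about 30,000 ¹⁴C years ago. The best matching section of the varve record exceeded bounds derived from autoregressive surrogates, and they inferred an ENSO-like influence.

This kind of inference faces two difficulties. Bounds for one fixed comparison do not account for a search over sections. Moreover, every missing layer moves the true alignment to another diagonal of the CRP. Later work has provided a covariance test for time-uncertain series (Haam and Huybers 2010), similarity estimators (Rehfeld and Kurths 2014), a model of counting errors (Comboul et al. 2014) and Bayesian synchronization (Aquino-López et al. 2026). To our knowledge, none gives a detection limit that applies to all tests.

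The closest mathematical results concern sequences with deletions. Hwa and Lässig (1996) related alignment to directed polymers, and Kim and Lamacraft (2024) studied a corresponding inference problem. Jeong and Pernice (2026) proved that a random binary sequence and its random subsequence share information at a positive rate. Sun (2026) bounded this rate for memoryless couplings over finite alphabets. For binary data it is of the order of the fourth power of the correlation, with upper and lower constants that differ by a large factor. These rigorous results do not cover lagged couplings confined to a frequency band.

The aim of this work is to obtain the exact detection limit for such couplings. We first construct a test whose level accounts for the whole search. We then show that, for weak Gaussian coupling, it attains the smallest possible record length, including the constant. The fourth-power law turns out to hold only when there is coherence at zero frequency.

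## 2 Climatic and Chronological Conditions

The varves studied by Marwan et al. (2003) show variability at periods of two to four years, together with slow changes in mean and variance. If such slow changes are of local origin, a link to ENSO will have little coherence at low frequencies. Our model therefore allows the coherence to depend on frequency.

Let $X_j$ be the reference index and $Y_j^*$ the proxy in year $j$. Each series is standard Gaussian white noise, so that all evidence comes from comparing them. They are jointly Gaussian, with
$$\operatorname{Cov}(Y_j^*,X_{j-k})=c_k,\qquad c_k=0\ \text{ for }|k|>r.$$
The squared coherence is $\gamma(\omega)=|\sum_kc_ke^{ik\omega}|^2$. We write $\gamma_0=\gamma(0)$ and $\rho^2=\max\gamma\in(0,1)$.

The observer has the reference series and $n$ layers
$$Y_i=Y^*_{\tau_i},\qquad \tau_i=\tau_0+g_1+\dots+g_i .$$
The offset $\tau_0$ is uniform on $\{1,\dots,M\}$. The gaps $g_i$ are independent, identically distributed positive integers. Offset and gaps are unobserved and independent of each other and of the climate. The gaps have mean $\nu$, variance $\sigma^2\in(0,\infty)$ and characteristic function $\varphi$, with $|\varphi(\omega)|<1$ for $0<|\omega|\le\pi$. For example, if each year is lost independently with probability $q$, then $\sigma^2=q/(1-q)^2$.

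We denote this law by $P_1$, and the law with independent $X$ and $Y$ by $P_0$. Power refers to $P_1$ and is thus averaged over offsets.

With $\langle\cdot\rangle$ denoting the average over $\omega\in[-\pi,\pi]$, define the *effective coherence*
$$\theta=\gamma_0+\big\langle(\gamma-\gamma_0)^2w\big\rangle,\qquad w=\frac1{1-|\varphi|^2}+\operatorname{Re}\frac{\varphi^2}{1-\varphi^2}. \tag{1}$$

Throughout, $r\ge1$ and the gap law are fixed, and constants $C$ may depend on them. Limits are taken as $\rho\to0$, and the shape of $\gamma$ may vary along the way.

Since $w=1+\sum_{d\ge1}(|\varphi|^{2d}+\operatorname{Re}\varphi^{2d})$, we have $1\le w\le C/\omega^2$. Also $|\gamma-\gamma_0|\le C\rho^2\omega^2$, and $\theta\ge\langle\gamma^2\rangle/2$. As $\gamma$ is a trigonometric polynomial of bounded degree,
$$\rho^4/C\le\theta\le C\rho^2. \tag{2}$$

## 3 Methods

### 3.1 Cross recurrence plots and alignment paths

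A CRP marks the pairs $(i,j)$ at which the delay vectors of two series are close. A chronology $\tau$ is an increasing path through this array. The usual measures, however, are computed on straight diagonals.

**Proposition 1.** (a) For a fixed recurrence threshold and embedding, the expected numbers of recurrence points on a given diagonal under $P_1$ and $P_0$ differ by an amount that is bounded in $n$.

(b) If $\gamma_0=0$, every statistic $\sum a_{ij}Y_iX_j$ with fixed weights and null variance one has mean at most $C\rho$ in absolute value under $P_1$, for every $n$.

*Proof.* We may condition on $\tau_0$.

(a) Let the delay vectors span $e+1$ consecutive positions. Given $\tau$, the entry $(i,i+s)$ has its null law unless $|\tau_{i'}-i'-s|\le r+e$ for some $i'\in[i,i+e]$. The sequence $\tau_i-i$ is nondecreasing and rises with a fixed positive probability at each step. Its expected time in this interval is therefore bounded.

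(b) Put $A_\tau(i,j)=c_{\tau_i-j}$. By the Cauchy–Schwarz inequality, the squared mean is at most
$$\|EA_\tau\|_{HS}^2=\sum_{i\le n}\langle\gamma|\varphi|^{2i}\rangle\le\Big\langle\frac{\gamma}{1-|\varphi|^2}\Big\rangle\le C\rho^2.\qquad\square$$

We therefore score entire paths. The likelihood ratio of a given path relative to $P_0$ is
$$L_\tau=\frac{\exp\{\frac12|Y|^2-\frac12(Y-A_\tau X)^T(I-A_\tau A_\tau^T)^{-1}(Y-A_\tau X)\}}{\det(I-A_\tau A_\tau^T)^{1/2}} .$$
Let $\bar L$ be its average over offsets and gaps. The test declares a coupling when
$$\bar L\ge1/\alpha. \tag{3}$$

**Proposition 2.** Suppose that $X$ and $Y$ are independent and that one of them is standard Gaussian white noise. The other may have any law. Then (3) holds with probability at most $\alpha$, for every $n$ and $M$.

*Proof.* $L_\tau$ is a joint density divided by the product of its standard Gaussian marginals. Integrating over either series gives one, whatever the value of the other. Hence $E\bar L=1$, and Markov's inequality applies. $\square$

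This is the classical argument for likelihood ratios. With a white Gaussian reference, it allows a nonstationary proxy with arbitrary dating errors.

### 3.2 Comparison with a continuum model

We use two published results. Let $\mathcal Z$ solve the stochastic heat equation $\partial_T\mathcal Z=\frac12\partial_x^2\mathcal Z+\xi\mathcal Z$, with space-time white noise $\xi$ and $\mathcal Z(0,\cdot)=1$.

First, for every $p>0$,
$$T^{-1}\log E\,\mathcal Z(T,0)^p\to(p^3-p)/24\qquad(T\to\infty)$$
(Ghosal and Lin 2023, Theorem 1.1, building on Das and Tsai 2021). These functions are convex in $p$, so their derivatives at $p=1$ also converge. Thus
$$F(T):=E[\mathcal Z(T,0)\log\mathcal Z(T,0)]\quad\text{satisfies}\quad F(T)/T\to1/12. \tag{4}$$

Second, let $x(s)$, $0\le s\le t$, be a Brownian motion from 0 with variance $\sigma^2$ per unit time, independent of $\xi$. Shift the noise by replacing $\xi(\psi)$ with $\xi(\psi)+\sqrt a\int_0^t\psi(s,x(s))\,ds$. The shifted noise has a density $Z_a$ with respect to the unshifted noise, namely the partition function of the continuum polymer (Quastel et al. 2022).

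By scaling and time reversal, $Z_a$ has the law of $\mathcal Z(a^2t/\sigma^2,0)$. Its chaos expansion shows that it is $L^2$-continuous in $a$ and that
$$EZ_a^2=Ee^{a\lambda}<\infty. \tag{5}$$
Here $\lambda$ is the local time at zero, up to time $t$, of the difference of two independent copies of $x$ (Bertini and Cancrini 1995).

## 4 Results of the Detection Analysis

Let $I_n$ be the mutual information between $X$ and $(Y_1,\dots,Y_n)$ when the offset is known.

**Theorem.** Let $\rho\to0$, and let $M$ and $\alpha\in(0,1)$ vary so that $h=\log(\lceil M\theta\rceil/\alpha)\to\infty$. Put
$$n_*=\frac{12\sigma^2}{\theta^2}\log\frac{\lceil M\theta\rceil}{\alpha}, \tag{6}$$
and fix $\delta\in(0,1)$.

1. If $n\ge(1+\delta)n_*$, the power of test (3) tends to one.
2. If $n\le(1-\delta)n_*$, every test of level $\alpha$ under $P_0$ has power at most $\alpha+o(1)$.
3. For small $\rho$ the rate $\lim_nI_n/n$ exists, and it equals $(1+o(1))\,\theta^2/(12\sigma^2)$.

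We first analyse a block of about $\theta^{-2}$ layers and then join many blocks. Put $\ell=\lceil\theta^{-2}\rceil$ and $m=t\ell$, where $t$ is a fixed positive integer. Until Lemma 5, random paths start at zero, and $L_m=EL_\tau$ is the average over the gaps for $m$ layers.

Let $\tau'$ be an independent copy of $\tau$, and put $S_i=\tau_i-\tau_i'$. The local limit theorem gives
$$\sup_xP(\tau_i=x)+\sup_xP(S_i=x)\le Ci^{-1/2}. \tag{7}$$

Define
$$R(k)=\sum_lc_lc_{l+k},\qquad \tilde R=R-\gamma_01_{\{0\}},\qquad R_2=R*R,\qquad\tilde R_2=\tilde R*\tilde R.$$
The Fourier transforms of $R$ and $\tilde R$ are $\gamma$ and $\gamma-\gamma_0$. With $b_0=\frac12$ and $b_d=1$ for $d\ge1$, expanding $w$ in (1) gives
$$\theta=\gamma_0+\sum_{d\ge0}b_d\,E\big[\tilde R_2(\tau_d-\tau_d')+\tilde R_2(\tau_d+\tau_d')\big]. \tag{8}$$
In any fixed number of terms, $\tilde R_2$ may be replaced by $R_2$ at a cost of $O(\rho^2\gamma_0)=o(\theta)$.

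### 4.1 Overlap of two chronologies

**Lemma 1.** For any two increasing paths of length $n$, with arbitrary offsets, put
$$Q(i,i')=R(\tau_i-\tau'_{i'}),\qquad N=\#\{1\le i\le n:|S_i|\le2r\}.$$
For small $\rho$,
$$\log E_0[L_\tau L_{\tau'}]=\sum_iR(S_i)+\tfrac12\operatorname{tr}Q^2+O(\rho^6N),\qquad|\operatorname{tr}Q^2|\le C\rho^4N. \tag{9}$$
In particular, $E_0[L_\tau L_{\tau'}]=1$ if $N=0$.

*Proof.* Consider centred Gaussian laws with covariances $I+K$ and $I+K'$, where $\|K\|,\|K'\|<1$. The product of their likelihood ratios has standard Gaussian mean $\det(I-KK')^{-1/2}$. Here $K$ and $K'$ have zero diagonal blocks and off-diagonal blocks $A_\tau$ and $A_{\tau'}$. Since $Q=A_\tau A_{\tau'}^T$,
$$\log E_0[L_\tau L_{\tau'}]=-\log\det(I-Q)=\sum_{k\ge1}\operatorname{tr}Q^k/k .$$

Take a nonzero cyclic product in $\operatorname{tr}Q^k$. Let $i$ be its largest index, with successor $j$ and predecessor $j'$. Then
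$$\tau_i\le\tau_j'+2r\le\tau_i'+2r,\qquad\tau_i'\le\tau_{j'}+2r\le\tau_i+2r .$$
Hence $i$ is counted by $N$. The absolute row sums of $Q$ are at most $\|R\|_1\le C\rho^2$. Therefore $|\operatorname{tr}Q^k|\le kN(C\rho^2)^k$, which proves (9). $\square$

Now condition on $\tau_m$, and let $\beta$ be the log likelihood ratio of $(X_1,\dots,X_{\tau_m},Y_1,\dots,Y_m)$. Put $B_m=E_1\beta$. The same definition applies to blocks of any length.

**Lemma 2.** (a) $E_0L_m^2\to Ee^\lambda$. (b) For small $\rho$, $E_1\beta^2\le C_t$. In particular, $B_\ell\le C$.

*Proof. Exponential moments.* Let $\Pi$ be the transition operator of $S$. Let $G$ have Fourier transform $(\gamma-\gamma_0)/(1-|\varphi|^2)$, which is bounded by $C\rho^2$. Then $G-\Pi G=\tilde R$, so
$$\sum_{i\le m'}\tilde R(S_i)=\sum_{i\le m'}\Delta_i+O(\rho^2),\qquad\Delta_i=G(S_i)-\Pi G(S_{i-1}).$$
The $\Delta_i$ are martingale differences of size $O(\rho^2)$. Their conditional variances $\eta(S_{i-1})$ satisfy
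$$\sum_x\eta(x)=\|G\|_2^2-\|\Pi G\|_2^2=\tilde R_2(0)+2\sum_{d\ge1}E\tilde R_2(\tau_d-\tau_d')=O(\theta). \tag{10}$$

Suppose $\chi\ge0$ and $\sum_x\chi(x)=O(\theta)$. By (7), there is a fixed $\epsilon>0$ such that the expected sum of $\chi(S_i)$ over $\epsilon\ell$ steps is at most $\frac12$, from any starting point. Expanding the exponential and using the Markov property bounds its exponential moment by 2. Iterating gives $E\exp\sum_{i\le m}\chi(S_i)\le C_t$.

For fixed $k$, the process $\exp\sum_i(2k\Delta_i-Ck^2\eta(S_{i-1}))$ is a supermartingale. Put $\Phi=R+C\rho^41_{[-2r,2r]}$. The Cauchy–Schwarz inequality and (2) now give
$$E\exp\Big(k\sum_{i\le m'}\Phi(S_i)\Big)\le C_{t,k}\qquad(m'\le m). \tag{11}$$
By Lemma 1, $E_0[L_\tau L_{\tau'}]\le\exp\sum_{i\le m}\Phi(S_i)$. These quantities are thus uniformly integrable as functions of $(\tau,\tau')$.

*Part (a).* It remains to find the limit law of (9). Since $EN=O(1/\theta)$, the remainder tends to zero in probability.

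Both paths advance by at least one per step. Hence $Q(i,i+d)Q(i+d,i)=0$ for $d>2r$, and $\operatorname{tr}Q^2=\sum_if_i+O(\rho^4)$, where
$$f_i=R(S_i)^2+2\sum_{d=1}^{2r}R(\tau_i-\tau'_{i+d})R(\tau_{i+d}-\tau_i').$$
Each $f_i$ is $O(\rho^4)$, vanishes unless $|S_i|\le2r$, and depends only on $S_i$ and the next $2r$ pairs of gaps. Let $f(S_i)$ be its conditional mean given the past. The differences $f_i-f(S_i)$ are orthogonal at lags above $2r$, so their sum has second moment $O(\rho^8/\theta)\to0$. Summing over positions gives
$$\sum_xf(x)=R_2(0)+2\sum_{d=1}^{2r}ER_2(\tau_d+\tau_d'). \tag{12}$$

We now use the excursion argument for limit laws of the type found by Dobrushin (1955). Pass to a subsequence on which $\tilde R/\sqrt\theta$, $\gamma_0/\theta$ and $f/\theta$ converge. The excursions of $S$ from zero are independent and identically distributed. In one excursion, the number of visits to a fixed site has mean one and geometric tails. The sum of $\tilde R$ over an excursion equals the sum of the $\Delta_i$. It therefore has mean zero and variance (10).

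Consider the first $\lfloor y/\theta\rfloor$ excursions as a process in $y$. Their duration, multiplied by $\theta^2$, converges to a stable subordinator. Their sum of $\tilde R$ converges to a Brownian motion. The joint limit is a Lévy process, so its jump and Brownian components are independent.

The number of excursions completed by time $m$, multiplied by $\theta$, converges to the passage time of this subordinator over $t$. This is $\lambda$ (Borodin 1981). The unfinished excursion contributes $O_P(\rho^2\log(1/\theta))\to0$. The law of large numbers handles $f$ and $\gamma_01_{\{0\}}$.

Consequently, (9) converges in law to $a_1\lambda+\sqrt{a_2\lambda}\,\mathcal N$, where $\mathcal N$ is standard normal and independent of $\lambda$, and
$$a_1=\lim\frac{\gamma_0+\frac12\sum f}{\theta},\qquad a_2=\lim\frac{\sum\eta}{\theta}.$$
Equations (8), (10) and (12) give $a_1+a_2/2=1$. Taking exponential means proves (a).

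*Part (b).* Condition both paths to end at $z$, and write $p_z=P(\tau_m=z)$. Split $\sum\Phi(S_i)$ into halves. By reversal of the gaps, the two halves have the same law, up to boundary terms of size $O(\rho^2)$.

By (7), the first half of each path has density at most $Cm^{-1/2}/p_z$ relative to the unconditioned walk. Discarding coordinates of $X$ cannot increase the second moment of a likelihood ratio. The Cauchy–Schwarz inequality and (11) therefore give
$$E_1[e^\beta\mid\tau_m=z]\le C_t\,(m^{-1/2}/p_z)^2 .$$
By Jensen's inequality, $E_1e^{\beta/8}\le C_tm^{-1/8}\sum_zp_z^{3/4}$. With $y_z=(z-\nu m)/\sqrt m$, Hölder's inequality yields
$$\sum_zp_z^{3/4}\le\Big(\sum_zp_z(1+y_z^2)\Big)^{3/4}\Big(\sum_z(1+y_z^2)^{-3}\Big)^{1/4}\le Cm^{1/8}.$$
Thus $E_1e^{\beta/8}\le C_t$. Since also $E_1e^{-\beta}\le1$, part (b) follows. $\square$

### 4.2 Recurrence of amplitude patterns

We next identify the features that carry the evidence. Fix a large integer $D$, put $U_j=\sum_kc_kX_{j-k}$, and define
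$$V_d(i)=Y_iY_{i+d}-1_{\{d=0\}},\qquad W_d(j)=\sum_{g\le D^3}P(\tau_d=g)\,[U_jU_{j+g}-R(g)],$$
$$\zeta(i,j)=\Big(\sum_kc_k\Big)Y_iX_j+\sum_{d=0}^Db_dV_d(i)W_d(j). \tag{13}$$
This array is a weighted analogue of a CRP. Its second term compares lagged products in the proxy with those expected from the reference after layers are lost.

For smooth $\psi$ with compact support in $(0,t)\times\mathbb R$, put
$$\Xi(\psi)=\theta\sum_{i,j}\psi_{ij}\,\zeta(i,j),\qquad\psi_{ij}=\psi(\theta^2i,\theta(j-\nu i)).$$

**Lemma 3.** Every sequence of couplings with $\rho\to0$ has a subsequence along which, jointly for finitely many $\psi$,
$$\Xi(\psi)\Rightarrow\sqrt v\,\xi(\psi)\ \text{ under }P_0,\qquad\Xi(\psi)\Rightarrow\sqrt v\,\xi(\psi)+u\int_0^t\psi(s,x(s))\,ds\ \text{ under }P_1.$$
Here $|u-1|+|v-1|\le\epsilon_D$, where $\epsilon_D\to0$ as $D\to\infty$.

*Proof. Mean.* Given $\tau$, we have $\operatorname{Cov}(Y_i,U_j)=R(\tau_i-j)$. The Gaussian product formula gives
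$$e_i:=\sum_jE_1[\zeta(i,j)\mid\tau]=\gamma_0+\sum_{d\le D}b_d\sum_{g\le D^3}P(\tau_d=g)\big[R_2(\tau_{i+d}-\tau_i-g)+R_2(\tau_{i+d}-\tau_i+g)\big].$$
The $e_i$ are stationary, finitely dependent and $O(\theta)$.

Their mean is (8), up to $o(\theta)$ and two truncation errors. Omitting $d>D$ costs at most $C\rho^4\langle|\varphi|^{2D}\rangle$. Omitting $g>D^3$ costs at most $C\rho^4/D$, by Markov's inequality. Along a subsequence, therefore, $Ee_i/\theta\to u$ with the stated bound.

Only years $j$ within a bounded distance of $\tau_i$ contribute to $e_i$. Hence
$$E_1[\Xi(\psi)\mid\tau]=\theta\sum_i\psi_{i,\tau_i}e_i+o(1).$$
By Donsker's theorem and the law of large numbers, this converges in law to $u\int\psi(s,x(s))\,ds$.

*Null variance.* The variables $Y_i$ and $V_d(i)$ are mutually orthogonal. Also $b_d^2\operatorname{Var}V_d(i)=b_d$, and
$$\sum_j\operatorname{Cov}(W_d(0),W_d(j))=E\big[\big(R_2(\tau_d-\tau_d')+R_2(\tau_d+\tau_d')\big)1_{\{\tau_d,\tau_d'\le D^3\}}\big].$$
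The same truncation bounds apply. Each lattice point has area $\theta^3$ in the coordinates of $\psi$, so $\operatorname{Var}_0\Xi(\psi)\to v\int\psi^2$ along a subsequence.

*Variance under coupling.* Fix a path with $\max_{i\le m}|\tau_i-\nu i|\le\kappa/\theta$. Such paths have probability at least $1-C_t/\kappa^2$.

Each term of (13) is a product $VW$ of a centred local polynomial in $Y$ and one in $X$. In every $L^p$, they have sizes $O(1)$ and $O(\sqrt\theta)$, respectively. Because $\tau$ is strictly increasing, each factor is dependent on only boundedly many others. For two such products,
$$\operatorname{Cov}(VW,V'W')=E[VV']E[WW']+E[VW']E[V'W]+\operatorname{cum}(V,W,V',W').$$

- The first term gives exactly the null variance.
- The second is $O(\rho^2\theta)$, since the Gaussian maximal correlation between $X$ and $Y$ is at most $\rho$. It vanishes unless $j'$ is linked to $i$ and $j$ to $i'$. On the support of $\psi$, this forces $|i-i'|=O(1/\theta)$. There are $O(\theta^{-3})$ such terms, so their contribution to the variance of $\Xi$ is $O(\rho^2)$.
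- The cumulant is $O(\theta)$ and vanishes unless all four factors are connected. There are $O(\theta^{-2})$ such terms, so their contribution is $O(\theta)$.

The conditional variance therefore has the null limit.

*Normality.* Group the rows into stretches of length $C'/\theta$, with $C'$ so large that the corresponding sums are 1-dependent. There are $O(1/\theta)$ stretches. The counts above show that each sum has variance $O(\theta)$.

Each sum is a Gaussian polynomial of degree at most four, so its third absolute central moment is $O(\theta^{3/2})$. These moments add up to $O(\sqrt\theta)$. The central limit theorem for 1-dependent arrays (Chen and Shao 2004) applies, uniformly over the chosen paths, and also under $P_0$. Finally, let $\kappa\to\infty$. Linearity in $\psi$ gives joint convergence. $\square$

**Lemma 4.** $I_m\to F(t/\sigma^2)$.

*Proof.* Take a subsequence on which $L_m$ converges in law under $P_0$, to $L_\infty$ say. Fix $D$ and an orthonormal basis $(\psi_k)$ of smooth, compactly supported functions. Along a further subsequence, $L_m$ and the variables $\Xi(\psi_k)/\sqrt v$ converge jointly to $L_\infty$ and $\xi(\psi_k)$.

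Let $\Psi$ be a bounded continuous function of finitely many of these coordinates. Since $L_m$ is bounded in $L^2$, Lemma 3 gives
$$E[L_\infty\Psi(\xi)]=\lim E_1\Psi(\Xi/\sqrt v)=E[Z_a\Psi(\xi)],\qquad a=u^2/v.$$
Thus $E[L_\infty\mid\xi]=Z_a$. By Lemma 2(a), Fatou's lemma and (5),
$$E(L_\infty-Z_a)^2\le Ee^\lambda-Ee^{a\lambda}.$$
As $D\to\infty$, we have $a\to1$, so $L_\infty$ has the law of $Z_1$. The $L^2$ bound also makes $L_m\log L_m$ uniformly integrable. Since $I_m=E_0[L_m\log L_m]$, the claim follows. $\square$

### 4.3 Long records and unknown ages

**Lemma 5.** Let $\tau_0$ be uniform on $J\le\lceil1/\theta\rceil$ consecutive integers, and let $L_n$ be the corresponding likelihood ratio. If $\rho\to0$ and $n\theta^2\to\infty$, then, under the corresponding coupled law,
$$\frac{\log L_n}{n\theta^2}\to\frac1{12\sigma^2}\quad\text{in probability.}$$
Moreover, part 3 of the theorem holds.

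*Proof.* Take $t\ge3$, and first let $n=km$. Expectations refer to the coupled law. For a collection $\mathcal A$ of path values, let $L^{\mathcal A}$ be the likelihood ratio of $(X,Y)$ given $\mathcal A$. Put $\mathcal I(\mathcal A)=E\log L^{\mathcal A}$. The chain rule gives
$$\mathcal I(\mathcal A,\mathcal A')-\mathcal I(\mathcal A')=I(\mathcal A;X,Y\mid\mathcal A').$$

*Cutting the record.* Suppose $\mathcal A$ includes $\tau_0$ and $\tau_n$ and divides the record into $k'$ segments. Assign to each segment its layers and the years between its endpoints, excluding the left endpoint. Then
$$\log L^{\mathcal A}=\sum_b\beta_b+\varepsilon_1,\qquad0\le E\varepsilon_1\le Ck'\rho^2. \tag{14}$$
Here $\beta_b$ is the log likelihood ratio of segment $b$. The term $\varepsilon_1$ is the log density of the conditional law relative to the product of its segment marginals and the law of the unassigned $X_j$.

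To prove the bound, condition on $\tau$. Passing to the product law deletes at most $Ck'$ entries of $A_\tau$, each of size $O(\rho)$. For $\rho\le\frac12$, both covariance matrices have spectrum in $[\frac12,\frac32]$. Their Gaussian relative entropy is thus at most $Ck'\rho^2$. Given $\mathcal A$, the path segments are independent, so convexity of relative entropy proves (14).

*The cost of revealing the cuts.* Choose
$$\mathcal A=(\tau_{bm})_{0\le b\le k},\qquad\mathcal A'=(\tau_{bm+\ell},\tau_{(b+1)m-\ell})_{0\le b<k}.$$
By (14), $\mathcal I(\mathcal A,\mathcal A')\le k(2B_\ell+B_{m-2\ell})+Ck$. Keeping only the middle segments gives $\mathcal I(\mathcal A')\ge kB_{m-2\ell}$, because $P_0$ is a product measure. By Lemma 2(b), the variable $\varepsilon_2=\log(L^{\mathcal A}/L_n)$ therefore satisfies
$$0\le E\varepsilon_2=I(\mathcal A;X,Y)\le I(\mathcal A;\mathcal A')+Ck .$$

Let $H_i$ be the entropy of a sum of $i$ gaps. By (7) and the entropy bound for a given variance, $H_i=\frac12\log i+O(1)$. We have $H(\mathcal A)=\log J+kH_m$.

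Given $\mathcal A'$, the entries of $\mathcal A$ are independent. Each of $\tau_m,\dots,\tau_{km}$ has conditional entropy at least $2H_\ell-H_{2\ell}$. That of $\tau_0$ is $\log J+H_\ell-H(\tau_\ell)\ge\log J-C$, since $\operatorname{Var}\tau_\ell\le C\ell$. Hence
$$E\varepsilon_2\le k\,(C+\tfrac12\log t). \tag{15}$$
This bound does not grow as the coupling weakens.

*Concentration.* Both $\varepsilon_i$ satisfy $Ee^{-\varepsilon_i}\le1$, so $E|\varepsilon_i|\le E\varepsilon_i+2$. The $\beta_b$ are identically distributed and 1-dependent, and Lemma 2(b) bounds their variances.

Now $\log L_n=\sum_b\beta_b+\varepsilon_1-\varepsilon_2$. The case $k=J=1$ gives $|I_m-B_m|\le C+\frac12\log t$. In general,
$$E|\log L_{km}-kI_m|\le C_t\sqrt k+k(C+\log t). \tag{16}$$
Divide by $km\theta^2$, and let $\rho\to0$ with $k\to\infty$. Then let $t\to\infty$. Lemma 4 and (4) give the asserted limit.

For $n'\le n$, we have $E[L_{n'}/L_n]\le1$. For general $n$, therefore, $\log L_n$ lies between its values at the neighbouring multiples of $m$, up to $O_P(1)$. This proves the first claim.

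Taking expectations with $J=1$ also gives $|I_{km}/k-I_m|\le C+\log t$. As $I_n$ is nondecreasing, the upper and lower limits of $I_n/n$ are within $(C+\log t)/m$ of $I_m/m$. Letting $t\to\infty$ at fixed $\rho$ shows that the rate exists. Letting first $\rho\to0$ and then $t\to\infty$ gives its asymptotic value. $\square$

*Proof of parts 1 and 2.* Divide the offsets into $K=\lceil M/\lceil1/\theta\rceil\rceil$ intervals whose sizes differ by at most one. Then $\log(K/\alpha)=h+O(1)$, and
$$\bar L=\sum_bp_bL^b,\qquad\frac1{2K}\le p_b\le\frac2K ,$$
where $L^b$ is the likelihood ratio for interval $b$. Lemma 5 holds along every sequence, and hence uniformly in $b$.

For part 1, suppose the offset lies in interval $b$. With probability tending to one, $\log L^b\ge(1+\delta/2)h$. Then $\bar L\ge L^b/(2K)\ge1/\alpha$.

For part 2, we may take $n=\lfloor(1-\delta)n_*\rfloor$, since extra layers can be ignored. Let $\mathcal T$ be the set of paths with $\max_i|\tau_i-\tau_0-\nu i|\le\sqrt{nh}$. Kolmogorov's inequality gives $P(\mathcal T^c)\le\sigma^2/h$. Define
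$$\hat L^b=E_{\tau\mid b}[L_\tau1_{\mathcal T}]\;1\{L^b\le e^{(1-\delta/2)h}\},\qquad\hat L=\sum_bp_b\hat L^b\le\bar L .$$
Lemma 5 gives $E_0\hat L\to1$.

If two intervals are more than $2\sqrt{nh}+2r$ apart, all their retained pairs of paths have $N=0$. By Lemma 1, $E_0[\hat L^b\hat L^{b'}]\le1$.

For each $b$, there remain at most $C(1+\theta\sqrt{nh})\le Ch$ intervals $b'$. For these, the expectation is at most $e^{(1-\delta/2)h}$. Therefore
$$E_0\hat L^2\le1+Ch\,e^{(1-\delta/2)h}/K=1+o(1/\alpha),$$
and so $\alpha\operatorname{Var}_0\hat L\to0$. For any test $\phi\in[0,1]$ with $E_0\phi\le\alpha$,
$$E_1\phi\le E_0[\hat L\phi]+1-E_0\hat L\le\alpha+\sqrt{\alpha\operatorname{Var}_0\hat L}+o(1)=\alpha+o(1).\qquad\square$$

## 5 Discussion

The theorem separates two kinds of weak influence. Fix the shape of the coupling and vary only $\rho$. With a complete chronology, the information per year is $-\frac12\langle\log(1-\gamma)\rangle$, which is of order $\rho^2$. With missing layers and $\gamma_0>0$, we have $\theta\sim\gamma_0$, and the information is of order $\rho^4$. For $\gamma_0=0$, it falls to order $\rho^8$. Formula (1) also covers the transition between these cases.

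As an ENSO-like example, take $c_0=\rho/2$ and $c_2=-\rho/2$. Then $\gamma=\rho^2\sin^2\omega$, which peaks at a period of four years. Suppose years are lost independently with probability $q=1-p$. Equation (8) gives
$$\theta=\rho^4\Big[\frac1{4\sigma^2}+\frac38-\frac{p^2}4+\frac{3p^2q^2+p^4}{16}\Big].$$
For $q=0.05$, the asymptotic information is about $33\rho^8$ nats per layer, compared with $\rho^2/4$ for a complete chronology.

When $\gamma_0=0$, the linear term in (13) disappears. The proof of Lemma 4 shows that the likelihood ratio of a block is then asymptotically determined by lagged products. Counting errors scramble the phase of the oscillation before a weak correlation can accumulate, while slow changes in its amplitude remain comparable. Proposition 1 shows why diagonal recurrence counts and weighted cross-correlations do not accumulate this evidence.

Several ideas in the proof have earlier sources. The stochastic heat equation is the known weak-disorder limit of directed polymers (Alberts et al. 2014). Its description as a randomized shift follows Shamov (2016) and Quastel et al. (2022). Quadratic terms that generate a new white noise appear in Hairer (2024) and Gerencsér and Toninelli (2024). Revealing block boundaries goes back to Dobrushin (1967). Sun (2026) obtains a bounded entropy cost per block by quantizing these boundaries. Both Sun and Jeong and Pernice (2026) use second moments over pairs of paths, for memoryless couplings. Lemma 1 supplies the corresponding calculation for lagged Gaussian couplings.

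The theorem concerns records that may overlap in time. The modern index and the Pleistocene varves of Marwan et al. (2003) do not. If they are independent, a valid test of coupling finds a match with probability at most $\alpha$, even if ENSO was active in both periods. Similar dynamics in the two periods is a separate hypothesis, which we neither confirm nor refute. Equation (6) states what a comparison with a contemporaneous ENSO archive would require within our model.

There are further limitations. Optimality is proved for white Gaussian marginals, a known coupling and gap law, and no doubly counted layers. It is asymptotic in $\rho$ at a fixed gap law, so (6) carries no error bound for a record of 160 varves. We also give no efficient algorithm for evaluating $\bar L$. The significance level in Proposition 2, by contrast, holds at every record length and does not require the assumed coupling or gap law to be correct.

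## 6 Conclusions

The significance of a match between a floating layered record and a reference can be controlled over all offsets and chronologies at once. For weak Gaussian coupling, the resulting test succeeds above the length (6), and every test fails below it. If the influence is purely interannual, this length grows with the inverse eighth power of the coupling. Such an influence has to be sought in the amplitude modulation of the records.
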